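# THE OPTIMAL ACCURACY OF STEP FUNCTION EARTH PROFILES IN MATTER ENHANCED NEUTRINO OSCILLATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We have determined how fast the three neutrino oscillation probabilities for a realistic Earth can be approximated with $N$ layers of constant density. An explicit step function, independent of the energy and the mixing parameters, has an error of order $N^{-4}$, and the part linear in the density mismatch is exponentially small. We prove that no choice of widths and densities gives a higher power, however narrow the ranges of energy and oscillation parameters. For the Preliminary Reference Earth Model, at most 131 layers give every probability to within $1.7\cdot10^{-5}$, for all nadir angles and all energies above 2 GeV.

## 1. Introduction

Layers of constant density are the usual way of representing the Earth in neutrino oscillation calculations, see *e.g.* Refs. [1–3]. Freund and Ohlsson [1] compared a mantle-core-mantle profile with a realistic one numerically. In an atmospheric neutrino example, they found a discrepancy of about 5% of the matter effect. Later work has used trajectory dependent densities [2], large numbers of layers [3], and perturbative corrections [2,4]. The error of the usual staircase with $N$ layers decreases as $N^{-2}$. This has motivated Magnus integrators of up to tenth order [5], which contain commutators and no longer describe layers of matter.

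In numerical analysis, a fourth order scheme without commutators is known [6], and such schemes cannot exceed fourth order if all steps go forward [7]. This restriction concerns formulas with fixed coefficients, designed for arbitrary Hamiltonians. It leaves open what can be achieved if all widths and densities are tuned to the Earth and only the probabilities in a narrow parameter range are required. We answer this question here. To our knowledge, no lower bound of this kind has been given before.

We write the evolution equation along a trajectory of length $L$ as

$$
iS_V'(x)=[H_0+V(x)\Pi]\,S_V(x),\qquad H_0=\frac{1}{2E_\nu}\,U\,{\rm diag}(m_1^2,m_2^2,m_3^2)\,U^\dagger, \tag{1}
$$

where $S_V(0)=1$, $\Pi$ is the projector on $\nu_e$, $V=\sqrt2\,G_FY_e\rho/m_N$ is the matter potential, $Y_e$ is the electron fraction, and $\rho$ is the matter density. The probabilities are $P_V(\nu_\alpha\to\nu_\beta)=|S_V(L)_{\beta\alpha}|^2$.

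By a realistic profile we mean finitely many spherical shells, in each of which $V$ is a polynomial in the radius $r$. The Preliminary Reference Earth Model (PREM) [8], with constant $Y_e$ in each shell, is of this form. For nadir angle $\eta$ and Earth radius $R$,

$$
r^2=(x-L/2)^2+R^2\sin^2\eta .
$$

The trajectory thus consists of finitely many closed *segments* on which $V(x)$ is analytic. We assume that $V$ is non-constant on at least one of them.

Let $\Omega$ be any non-empty bounded open set of Hermitian matrices $H_0$. Arbitrarily small intervals for the energy, the two mass squared differences, the three mixing angles, and the CP phase supply such a set, since the trace of $H_0$ and the two relative flavor phases do not affect the probabilities. The best accuracy obtainable with $N$ layers is

$$
\epsilon_N=\inf_W\ \sup_{H_0\in\Omega}\ \max_{\alpha,\beta}\,\bigl|P_W(\nu_\alpha\to\nu_\beta)-P_V(\nu_\alpha\to\nu_\beta)\bigr|,
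$$

where $W$ runs over all real step functions on $[0,L]$ with at most $N$ layers. Our main result is that, for every $\gamma>0$,

$$
c\,N^{-4-\gamma}\le\epsilon_N\le C\,N^{-4}, \tag{2}
$$

with positive constants $c$ and $C$ independent of $N$.

## 2. Upper Bound Calculation

The evolution matrices are unitary, so their errors in the operator norm at most add over consecutive pieces of the trajectory. For unit vectors, $\|\psi\psi^\dagger-\chi\chi^\dagger\|=(1-|\psi^\dagger\chi|^2)^{1/2}\le\|\psi-\chi\|$. Hence $|P_W-P_V|\le\|S_W-S_V\|$ in every channel. It is therefore enough to study a piece $[a,b]$ of length $\ell$ within one segment, starting the evolution at $a$.

We use the Lobatto quadrature rule with nodes $a=x_0<\dots<x_n=b$ and positive weights $w_j$. Its error

$$
\mathcal E[F]=\sum_{j=0}^n w_jF(x_j)-\int_a^bF\,dx
$$

vanishes for polynomials of degree at most $2n-1$ and obeys [9]

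$$
\|\mathcal E[F]\|\le c_n\ell^{2n+1}\max\|F^{(2n)}\|,\qquad c_n=\frac{(n+1)(n!)^4}{n(2n+1)[(2n)!]^3}. \tag{3}
$$

The matrix version follows by applying the scalar one to ${\rm Re}\,\psi^\dagger F\chi$.

Our step function is obtained by applying this rule to the density *gradient*:

$$
W(x)=V(a)+\sum_{j=0}^{k}w_jV'(x_j),\qquad x_k<x<x_{k+1}. \tag{4}
$$

It has $n$ layers and does not involve $H_0$. The connection between Gaussian quadrature and step functions with prescribed moments is known in approximation theory [10]. For $n=2$ and linear $V$, Eq. (4) reduces to the scheme of Ref. [6].

The error is controlled by the two quantities

$$
\varphi(x)=\int_a^x(W-V)\,dy,\qquad \sigma=\|\Pi H_0(1-\Pi)\|=\sqrt{(H_0^2)_{ee}-(H_0)_{ee}^2}.
$$

To see this, put $X=S_V^\dagger e^{i\varphi\Pi}S_W$. From Eq. (1),

$$
iX'=S_V^\dagger DS_VX,\qquad D=(e^{i\varphi}-1)\,\Pi H_0(1-\Pi)+{\rm h.c.}
$$

Here $\|D\|\le\sigma|\varphi|$ and $\|D-i\varphi[\Pi,H_0]\|\le\sigma\varphi^2/2$.

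The matrix $\tilde\Pi=S_V^\dagger\Pi S_V$ has the derivative $\tilde\Pi'=-iS_V^\dagger[\Pi,H_0]S_V$, of norm $\sigma$. With $F(x)=-\int_a^x\varphi\,\tilde\Pi'dy$, we thus have $iX'=(F'+Z)X$, where $\|Z\|\le\sigma\varphi^2/2$. An integration by parts gives

$$
i[X(b)-1]=F(b)X(b)-\int_a^bFX'dx+\int_a^bZX\,dx .
$$

Since $\|F(x)\|\le\sigma\int_a^x|\varphi|$ and $\|X'\|\le\sigma|\varphi|$, the middle term has norm at most $\frac12\sigma^2(\int|\varphi|)^2\le\frac12\sigma^2\ell\int\varphi^2$. Furthermore, Eq. (4) gives

$$
F(b)+\varphi(b)\tilde\Pi(b)=\int_a^b(W-V)\tilde\Pi\,dx=\mathcal E[V'G],\qquad G(x)=\int_x^b\tilde\Pi\,dy,
$$

and likewise $\varphi(b)=\mathcal E[(b-x)V']$. Using $\|S_W-S_V\|\le|\varphi(b)|+\|X(b)-1\|$, we obtain the non-perturbative inequality

$$
\|S_W-S_V\|\le\|\mathcal E[V'G]\|+2\bigl|\mathcal E[(b-x)V']\bigr|+\frac\sigma2(1+\sigma\ell)\int_a^b\varphi^2dx. \tag{5}
$$

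We first estimate the last term. Let $v_i=\max|V^{(i)}|$ on $[a,b]$, and define

$$
K(y)=\sum_jw_j(y-x_j)_+-\tfrac12(y-a)^2,\qquad \kappa_n=\ell^{-5}\int_a^bK^2dy,
$$

where $t_+=\max(t,0)$. Extended by zero outside $[a,b]$, the function $K$ satisfies $\mathcal E[F]=\int FK''$ in the sense of distributions. Since $\varphi(y)=\mathcal E[(y-x)_+V']$, two integrations by parts give

$$
\varphi(y)=V'(y)K(y)-2\int_a^yV''K\,dx+\int_a^y(y-x)V'''K\,dx .
$$

The Cauchy–Schwarz and triangle inequalities then yield

$$
\int_a^b\varphi^2dx\le\kappa_n\ell^5\bar v^2,\qquad \bar v=v_1+\sqrt2\,\ell v_2+\frac{\ell^2v_3}{\sqrt{12}}. \tag{6}
$$

To bound $\kappa_n$, note that $K$ is orthogonal to all polynomials of degree at most $2n-3$. It therefore changes sign at least $2n-2$ times, and it also vanishes at $a$ and $b$. On each of the $n$ closed layers, $K$ is a parabola with $K''=-1$, so every layer must contain exactly two zeros. A layer of width $h$ thus contributes at most $h^5/20$ to $\int K^2$.

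On $[-1,1]$, the interior nodes are the extrema of the Legendre polynomial $p_n$. They interlace with its zeros $\cos\vartheta_j$, which obey $(j-\frac12)\pi<(n+\frac12)\vartheta_j<j\pi$ [11]. Each layer therefore spans an angle smaller than $5\pi/(2n+1)$. This gives $h<4\ell/n$ and

$$
\kappa_n<13\,n^{-4}. \tag{7}
$$

The first two terms of Eq. (5) are quadrature errors. The functions involved are analytic in a fixed complex neighborhood of $[a,b]$ and bounded there uniformly for $H_0\in\Omega$. By Bernstein's theorem [12], polynomials of degree $2n-1$ approximate them with an error exponentially small in $n$. Since $\|\mathcal E[F]\|\le2\ell\max\|F\|$, these two terms are exponentially small as well.

Using $n$ layers on each segment, we obtain the upper bound in Eq. (2). The same power of $N$ could be reached by repeating a two layer formula on short pieces, as in Ref. [6]. The terms linear in $W-V$ would then be of order $N^{-4}$ themselves. With Eq. (4), the only term of that order is quadratic in the density gradients.

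For applications, we also need an explicit form of Eq. (5). The map $\mathcal U:A\mapsto S_V^\dagger AS_V$ has norm one and obeys $\mathcal U'=\mathcal U\mathcal L$, where $\mathcal LA=i[H_0+V\Pi,A]$. Let $\Delta$ be the difference between the largest and smallest eigenvalues of $H_0$. Then $\|\mathcal L\|\le\Delta+v_0$, and $\|\mathcal L^{(i)}\|\le v_i$ for $i\ge1$. Leibniz' rule gives $\|\mathcal U^{(j)}\|\le B_j$, where

$$
B_0=1,\qquad B_{j+1}=\Delta\,B_j+\sum_{i=0}^j\binom ji v_iB_{j-i}. \tag{8}
$$

Thus $\|G\|\le\ell$, $\|G'\|=1$, and $\|G^{(j+2)}\|\le\sigma B_j$. Inserting Eqs. (3) and (6) into Eq. (5), we find

$$
\begin{aligned}
\|S_W-S_V\|\le{}&c_n\ell^{2n+1}\left[\sigma\sum_{i=0}^{2n-2}\binom{2n}{i}v_{i+1}B_{2n-2-i}+6n\,v_{2n}+3\ell\,v_{2n+1}\right]\\
&+\tfrac12\,\kappa_n\,\sigma(1+\sigma\ell)\,\ell^5\bar v^2 .
\end{aligned} \tag{9}
$$

The same bound holds for antineutrinos, for which $H_0\to H_0^*$, $V\to-V$, and $W\to-W$.

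## 3. Lower Bound Calculation

The last term in Eq. (5) comes from an upper estimate, and one might hope to cancel it with better layers. We now show that its order cannot be improved, even in the single channel $\nu_\mu\to\nu_\tau$. Positive quadratic terms of this type are known as local obstructions in control theory [13]. Here we need a global argument, since $W$ is not assumed to be close to $V$.

Let $W$ be any real step function with at most $N$ layers, and set

$$
\delta P=P_W(\nu_\mu\to\nu_\tau)-P_V(\nu_\mu\to\nu_\tau),\qquad \epsilon=\sup_\Omega|\delta P| .
$$

We introduce the phase factors $f(x)=\exp(i\int_0^xV)$ and $g(x)=\exp(i\int_0^xW)$, and the moments

$$
m_{jk}[g]=\int_0^Ldx\int_0^xdy\;x^jy^k\,g^*(x)g(y).
$$

We fix $0<\lambda<1$. No constant in this section depends on $W$ or $N$.

**First, the probability controls the moments.** After a rephasing of $\nu_e$, which leaves $S_{\tau\mu}$ unchanged, the Hamiltonian is $H_0$ with its electron row multiplied by $g$ and its electron column by $g^*$. The Dyson series converges for all complex $H_0$ and is bounded by $e^{L\|H_0\|}$, whatever $W$ is. Hence $\delta P$ extends to an entire function of the nine real coordinates $z$ of $H_0$, with $|\delta P(z)|\le2e^{C|z|}$.

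Choose a real cube inside $\Omega$, and a ball in $\mathbb C^9$ containing both this cube and the unit polydisc. By Cauchy's estimates, $\delta P$ differs on the ball from its Taylor polynomial of degree $m$ at the origin by at most $(C_1/m)^m$.

A polynomial of degree $m$ bounded by one on $[-1,1]$ is bounded by $(2|z|+1)^m$ in the complex plane [12]. We apply this to the Taylor polynomial in each variable in turn. On the polydisc, this gives

$$
|\delta P|\le C_2^m\epsilon+2(C_1C_2/m)^m,\qquad C_2>1 .
$$

Let $m$ be the smallest integer exceeding $\lambda\ln(1/\epsilon)/\ln C_2$, or let $m\to\infty$ if $\epsilon=0$. The first term is then at most $C_2\epsilon^{1-\lambda}$, and the second vanishes faster than any power of $\epsilon$. All Taylor coefficients of $\delta P$ at $H_0=0$ are therefore bounded by $C\epsilon^{1-\lambda}$.

Now take

$$
H_0=\begin{pmatrix}0&u&v\\u&s&w^*\\v&w&t\end{pmatrix},
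$$

with $s,t,u,v$ real and $w$ complex. To second order in $u,v,w$, only the paths $\mu\to\tau$ and $\mu\to e\to\tau$ contribute:

$$
e^{itL}S_{\tau\mu}=-iwJ_0-uvJ+\dots,
$$

$$
J_0=\int_0^Le^{i(t-s)x}dx,\qquad J=\int_0^Ldx\int_0^xdy\;e^{itx-isy}g^*(x)g(y).
$$

The part of the probability cubic in $u,v,w$ is thus exactly $2uv\,{\rm Im}(w^*J_0^*J)$. The coefficients of $uv\,{\rm Re}\,w$ and $uv\,{\rm Im}\,w$ determine $J_0^*J$.

The function $J_0$ is independent of the profile and equals $L$ at $s=t=0$, while $J=\sum(it)^j(-is)^km_{jk}/(j!\,k!)$. Each moment is therefore a fixed finite linear combination of Taylor coefficients of the probability, and

$$
|m_{jk}[g]-m_{jk}[f]|\le C_{jk}\,\epsilon^{1-\lambda}. \tag{10}
$$

**Second, finitely many moments obey a positive sum rule.** On each segment, $f'=iVf$ and $r'=(x-L/2)\,r/r^2$, where $r^2$ is a polynomial in $x$. By induction, $f^{(k)}=(\xi_k+\zeta_kr)f$, with rational functions $\xi_k(x)$ and $\zeta_k(x)$ that depend on the segment.

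The conditions $\sum_ka_k\xi_k=\sum_ka_k\zeta_k=0$, imposed for all segments, are finitely many homogeneous linear equations over the field of rational functions. With more unknowns $a_k$ than equations, they have a non-zero solution. Clearing denominators, we obtain a single equation

$$
\sum_{k=0}^qa_k(x)f^{(k)}(x)=0,\qquad a_q\not\equiv0,\quad q\ge1, \tag{11}
$$

with polynomial coefficients, valid on every segment. Multiplying by a further polynomial, we arrange that all $a_k$ have zeros of order at least $q$ at all end points of segments. This way of treating discontinuities is borrowed from Batenkov's work on moment inversion [14].

Define

$$
(Tg)(x)=a_q(x)g(x)+\int_0^xM(x,y)g(y)\,dy,
$$

$$
M(x,y)=\sum_{k=0}^q(-\partial_y)^k\,\frac{a_k(y)(x-y)^{q-1}}{(q-1)!}.
$$

Write Eq. (11) in the variable $y$, multiply by $(x-y)^{q-1}/(q-1)!$, and integrate by parts from $0$ to $x$. The boundary terms at the ends of the segments vanish. At $y=x$, only $a_q(x)f(x)$ survives. Hence $Tf=0$.

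Since $|g|=1$, expanding the square gives

$$
\int_0^L|Tg|^2dx=\int_0^L|a_q|^2dx+2\,{\rm Re}\sum_{j,k}\Gamma_{jk}\,m_{jk}[g],
$$

where the $\Gamma_{jk}$ are the coefficients of the polynomial

$$
\sum_{j,k}\Gamma_{jk}x^jy^k=a_q^*(x)M(x,y)+\int_x^LM^*(z,x)M(z,y)\,dz .
$$

Subtracting the same identity for $f$ and using Eq. (10), we arrive at

$$
\int_0^L|Tg|^2dx=2\,{\rm Re}\sum_{j,k}\Gamma_{jk}\bigl(m_{jk}[g]-m_{jk}[f]\bigr)\le C\epsilon^{1-\lambda}. \tag{12}
$$

**Third, a step function cannot make this sum too small.** The operator $T$ may annihilate functions other than $f$, so we begin by showing that $g$ is close to $f$. We have

$$
\Bigl|\int_0^Lf^*g\,dx\Bigr|^2=2\,{\rm Re}\int_0^Ldx\int_0^xdy\;f(x)f^*(y)\,g^*(x)g(y).
$$

Approximate the continuous function $f(x)f^*(y)$ uniformly by polynomials. Equation (10) then shows that the right-hand side tends to $L^2$ as $\epsilon\to0$, uniformly in $W$. We multiply $g$ by a constant phase so that $\int f^*g\ge0$, which does not affect Eq. (12). Then $\|g-f\|_2^2=2L-2\int f^*g$ tends to zero, uniformly in $W$.

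Choose a closed interval $I=[x_-,x_+]$ inside a segment, on which neither $a_q$ nor $V'$ vanishes, and whose length obeys $|I|^2\max_I|V'|\le1$. On $I$, we write

$$
Tg=T_Ig+Q_g,\qquad Q_g(x)=\int_0^{x_-}M(x,y)g(y)\,dy .
$$

Here $T_I$ is a Volterra operator of the second kind with smooth coefficients. It has a bounded inverse on $L^2(I)$, which maps smooth functions to smooth functions. Put $g_0=-T_I^{-1}Q_g$. Then $g-g_0=T_I^{-1}Tg$, so that

$$
\int_I|g-g_0|^2dx\le C\epsilon^{1-\lambda}. \tag{13}
$$

The function $Q_g$ is a polynomial of degree less than $q$, whose coefficients are bounded linear functionals of $g\in L^2$. Since $f=-T_I^{-1}Q_f$, it follows that $g_0\to f$ in $C^2(I)$ as $\epsilon\to0$. There is thus an $\epsilon_0>0$ such that, for $\epsilon\le\epsilon_0$,

$$
\tfrac12\le|g_0|\le2,\qquad |(\ln g_0)''-iV'|\le\tfrac12\min_I|V'|\quad\text{on }I .
$$

Consider the part of one layer that lies in $I$. Let its width be $3h$, and let $x$ lie in its middle third. Since $W$ is constant there,

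$$
g(x+h)g(x-h)-g(x)^2=0 .
$$

For $g_0$, the same expression equals $g_0(x)^2(e^\omega-1)$, where $\omega$ is the second difference of $\ln g_0$. This is $h^2$ times a weighted average of $(\ln g_0)''$. As $V'$ has a fixed sign on $I$, we have $\frac12h^2\min_I|V'|\le|\omega|\le1$, and hence $|e^\omega-1|\ge|\omega|/4$. Comparing the two expressions and writing $d=g-g_0$, we find

$$
\tfrac1{32}\,h^2\min_I|V'|\le3\bigl(|d(x-h)|+|d(x)|+|d(x+h)|\bigr).
$$

We square this and integrate over the middle third. The layer then contributes at least a constant times $h^5$ to $\int_I|d|^2$. There are at most $N$ such parts, and their widths add up to $|I|$. Hölder's inequality gives $\sum(3h)^5\ge|I|^5N^{-4}$, so that

$$
\int_I|g-g_0|^2dx\ge cN^{-4}. \tag{14}
$$

By Eqs. (13) and (14), either $\epsilon>\epsilon_0$ or $\epsilon\ge c'N^{-4/(1-\lambda)}$. Choosing $\lambda=\gamma/(4+\gamma)$ proves the lower bound in Eq. (2).

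## 4. Atmospheric Neutrino Application

To show what the construction gives for a moderate number of layers, we evaluate Eq. (9) for PREM, for all nadir angles at once. All numbers below follow from the formulas by direct arithmetic, and no simulation is involved.

We measure lengths in units of 1000 km and allow

$$
E_\nu\ge2\ {\rm GeV},\quad |\Delta m^2_{ij}|\le2.6\cdot10^{-3}\ {\rm eV^2},\quad \Delta m_{21}^2\le8.2\cdot10^{-5}\ {\rm eV^2},\quad \sin^2\theta_{13}\le0.024 .
$$

The mass ordering, $\theta_{12}$, $\theta_{23}$, and the CP phase are arbitrary. Then $\Delta\le3.3$, and the triangle inequality gives

$$
\sigma\le\frac{|\Delta m^2_{31}|\sin\theta_{13}\cos\theta_{13}+\Delta m^2_{21}/2}{2E_\nu}\le0.56 .
$$

The seven inhomogeneous shells are listed in Table 1. With $Y_e\le1/2$, the ratio $V/\rho$ in these shells is at most $0.194\ {\rm cm^3/g}$. The three outermost shells are homogeneous and are treated exactly.

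*Table 1. The inhomogeneous shells of PREM [8], with $\hat r=r/R$ and $R=6.371$.*

| Range of $r$ | $\rho$ in g/cm³ |
|---|---|
| 0 – 1.2215 | $13.0885-8.8381\hat r^2$ |
| 1.2215 – 3.480 | $12.5815-1.2638\hat r-3.6426\hat r^2-5.5281\hat r^3$ |
| 3.480 – 5.701 | $7.9565-6.4761\hat r+5.5283\hat r^2-3.0807\hat r^3$ |
| 5.701 – 5.771 | $5.3197-1.4836\hat r$ |
| 5.771 – 5.971 | $11.2494-8.0298\hat r$ |
| 5.971 – 6.151 | $7.1089-3.8045\hat r$ |
| 6.151 – 6.3466 | $2.6910+0.6924\hat r$ |

With $u=r'(x)\in[-1,1]$, we have $V'=u\,\partial_rV$ and $V''=u^2\partial_r^2V+(1-u^2)\,\partial_rV/r$. Table 1 then gives $v_0\le2.54$, $v_1\le0.32$, and $v_2\le0.13$. The last two bounds are set by the top of the outer core.

For the higher derivatives, the generating function of the Legendre polynomials gives, for $i\ge1$,

$$
\frac{r^i\,|r^{(i+1)}|}{i!}=|u\,p_i(u)-p_{i-1}(u)|=\frac{(1-u^2)\,|p_i'(u)|}{i}\le1 .
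$$

The last step is Bernstein's inequality $\sqrt{1-u^2}\,|p_i'|\le i$ [12]. Next, $(r^2)'''=0$ and $(r^3)'=3(x-L/2)r$. For $V=\sum_kA_kr^k$ and $i\ge2$, Leibniz' rule therefore gives

$$
|V^{(i+1)}|\le\frac{i!}{r^i}\left(|A_1|+\tfrac92|A_3|r^2\right)\le0.067\,\frac{i!}{1.22^{\,i}}. \tag{15}
$$

The middle expression vanishes in the inner core and is largest at the bottom of the outer core. The resulting bounds are collected in Table 2.

*Table 2. Upper bounds on $v_j$ and, from Eq. (8), on $B_j$.*

| $j$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $v_j$ | 0.32 | 0.13 | 0.091 | 0.23 | 0.73 | 3.0 | 15 | 84 | 551 | 4070 | 33300 |
| $B_j$ | 5.84 | 34.5 | 206 | 1240 | 7540 | 46400 | 289000 | 1820000 | | | |

We cut each inhomogeneous segment into the smallest possible number of pieces with $\ell\le1$, and use $n=5$ on each piece. On the unit interval, the first three nodes and weights are

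$$
x_j=0,\ 0.117472,\ 0.357384,\qquad w_j=1/30,\ 0.189237,\ 0.277429,
$$

and the others follow by reflection. The values of $K$ at these nodes are $0$, $-0.002984$, and $-0.006549$. A layer of width $h$ with end values $K_\pm$ contributes

$$
\frac h3\left(K_-^2+K_-K_++K_+^2\right)+\frac{h^3}{12}(K_-+K_+)+\frac{h^5}{120}
$$

to $\int K^2$. Summing over the five layers gives $\kappa_5<5.7\cdot10^{-6}$. From Eq. (3), $c_5<4.74\cdot10^{-13}$.

With Table 2, the sum over $i$ in Eq. (9) is below $1.9\cdot10^6$, and the square bracket is below $1.29\cdot10^6$. The two terms of Eq. (9) are then at most $6.2\cdot10^{-7}\,\ell$ and $7.0\cdot10^{-7}\,\ell$. Since $L\le12.742$, we obtain

$$
\bigl|P_W(\nu_\alpha\to\nu_\beta)-P_V(\nu_\alpha\to\nu_\beta)\bigr|<1.7\cdot10^{-5} \tag{16}
$$

for all channels and nadir angles, for both neutrinos and antineutrinos, and throughout the resonance region.

A trajectory has at most 13 inhomogeneous segments, so the number of pieces is less than $12.742+13$ and hence at most 25. Including the homogeneous shells, there are at most $5\cdot25+6=131$ layers.

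For comparison, Eq. (9) with $n=2$ and $\ell\le0.4$, which is the same number of layers per unit length, gives only $1.4\cdot10^{-3}$. Reference [3] reports a maximum error below $10^{-3}$, and a mean error near $10^{-6}$, for an Earth model with 1000 layers. Those values were observed on a grid, with shells common to all nadir angles. Equation (16) is a guaranteed maximum, with layers computed once for each trajectory.

The error measure of Ref. [1] is the error in the electron-like event rate divided by the matter effect on that rate. For orientation, take a $\nu_\mu/\nu_e$ flux ratio of about 3 and a matter effect of about 10%. Above 2 GeV, Eq. (16) then corresponds to about $4\cdot1.7\cdot10^{-5}/0.1<0.1\%$, compared with the 5% found there for three layers.

## 5. Summary and Conclusions

We have shown that the optimal convergence exponent for step function approximations of a realistic Earth profile is exactly four. It is attained by placing the density jumps at Lobatto nodes, which also makes the error linear in the density mismatch exponentially small. The layers describe ordinary matter and can be used in any program that accepts a list of widths and densities. For PREM above 2 GeV, at most 131 layers guarantee an accuracy of $1.7\cdot10^{-5}$. This is the discretization error, and it does not include the geophysical uncertainty of the profile itself.

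A positive sum rule for the $\nu_\mu\to\nu_\tau$ probability excludes any higher exponent, for arbitrary widths and densities. The lower bound applies to step functions that serve an open range of parameters, as is needed in a fit. It does not restrict layers that are readjusted for each parameter point, or integrators containing commutators. We have not determined its constant, nor whether the arbitrarily small $\gamma$ in Eq. (2) can be set to zero.

## References

1. M. Freund and T. Ohlsson, *Mod. Phys. Lett.* **A15**, 867 (2000), hep-ph/9909501.
2. E.Kh. Akhmedov, M. Maltoni, and A.Yu. Smirnov, *JHEP* **05**, 077 (2007), hep-ph/0612285.
3. P.B. Denton and S.J. Parke, arXiv:2511.04735.
4. D. Zhuridov and W. Porwoł, arXiv:2607.09591.
5. M. Bustamante, arXiv:2610.07159.
6. S. Blanes and P.C. Moan, *Appl. Numer. Math.* **56**, 1519 (2006).
7. H. Hofstätter and O. Koch, *Numer. Math.* **141**, 681 (2019).
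8. A.M. Dziewonski and D.L. Anderson, *Phys. Earth Planet. Inter.* **25**, 297 (1981).
9. M. Abramowitz and I.A. Stegun, *Handbook of Mathematical Functions* (Dover, 1972), Eq. 25.4.32.
10. M. Frontini, W. Gautschi, and G.V. Milovanović, *Numer. Math.* **50**, 503 (1987).
11. G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975), Sec. 6.21.
12. R.A. DeVore and G.G. Lorentz, *Constructive Approximation* (Springer, 1993), Chaps. 4 and 7.
13. K. Beauchard and F. Marbach, *J. Differential Equations* **264**, 3704 (2018).
14. D. Batenkov, *Inverse Problems* **25**, 105001 (2009), arXiv:0901.4665.
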